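# Non-simple Jacobians in the family $y^2=f(x)(x-t)$: a short proof of finiteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ellenberg, Elsholtz, Hall and Kowalski proved that only finitely many curves $y^2=f(x)(x-t)$ over a finitely generated field have geometrically non-simple Jacobian. We give a short proof that uses no monodromy theorem, no subgroup theory of symplectic groups, and no form of the Mordell conjecture. A count of 2-torsion points shows that an exceptional $t$ solves one of finitely many unit equations. This settles characteristic zero and is effective over number fields. In characteristic $p$, Runge's elementary method completes the proof.

## 1. Introduction

Let $k$ be a field of characteristic different from 2, finitely generated over its prime field. Let $f\in k[x]$ have degree $2g\ge2$ and no repeated root in $\bar k$. For $t\in k$ with $f(t)\neq0$, let $A_t$ be the Jacobian of the genus $g$ curve
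$$X_t:\quad y^2=f(x)(x-t).$$
We prove the main theorem of [EEHK] in its full generality. It is Theorem 8 there, and Theorem 9 in the arXiv version.

**Theorem 1.** *There are only finitely many $t\in k$ for which $A_t$ is not geometrically simple.*

### Previous work

The proof in [EEHK] starts from the theorem of Yu and Hall [Ha] that the family has mod $\ell$ monodromy $\mathrm{Sp}_{2g}(\mathbb F_\ell)$. It shows that large Galois image forces simplicity. It then bounds from below the genus of the cover attached to each proper subgroup, and applies Faltings' theorem or its function field analogue. The genus bound uses work of Liebeck–Saxl and Guralnick that rests on the classification of finite simple groups. In characteristic zero, a second proof in [EEHK, §2] replaces this work by a theorem of Brown and Humphries on transvections. It still needs the monodromy theorem and Faltings' theorem.

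Another route combines monodromy with the open image theorems of Cadoret–Tamagawa [CT] and Ambrosi [Am]. These also rest on genus estimates and the Mordell conjecture.

The closest work to ours is Yelton's [Ye]. Over a number field, he obtains open 2-adic Galois image from primes at which two branch points collide, by describing inertia through Dehn twists. For irreducible $f$ he deduces finiteness results using Faltings' theorem. For split $f$, his criterion as recorded in [KM, §2.2] asks that one branch point collide with $2g$ of the others.

Over number fields, [EEHK, §3] and Fu [Fu] also give bounds, polynomial in $\log H$, for the number of non-simple fibres of height at most $H$. Fu points out that the sieve argument of [EEHK] yields constants depending on $f$.

### What is new

We keep the idea of colliding branch points but use no Galois representations. Proposition 4 shows directly that $A_t$ is geometrically simple if $t$ collides, at suitable primes, with $2g-1$ of the $2g+1$ other branch points. The number $2g-1$ is what makes the proof work. Infinitely many $t$ can avoid two given points at all such primes, but avoiding three is a unit equation.

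In characteristic zero the whole proof is §§3–4. Its only Diophantine input is the classical finiteness theorem for $u+u'=1$ in units. It also gives the following refinement, which the proofs through Faltings' theorem do not.

**Theorem 2.** *Let $k$ be a number field containing the roots $a_i$ of $f$. Let $S$ be a finite set of places, including the archimedean ones, such that the $a_i$ are $S$-integers and $2$ and the $a_i-a_j$ $(i\ne j)$ are $S$-units. Then the exceptional $t$ in Theorem 1 lie in an effectively computable set with at most $\binom{2g+1}{3}2^{16|S|}$ elements.*

For each fixed $f$, this replaces the sieve bound by an explicit constant. We do not claim a bound independent of $f$.

In characteristic $p$ we must also exclude Frobenius orbits, which we do in §5. The earlier approach meets the same issue. It uses the assertion [EEHK, Theorem 3] that every curve of sufficiently large genus over $k$ has finitely many rational points, and this fails for twists of constant curves. Indeed, for squarefree $h\in\mathbb F_p[x]$ of any degree, the curve $h(s)y^2=h(x)$ over $\mathbb F_p(s)$ contains $(s^q,h(s)^{(q-1)/2})$ for every power $q$ of $p$. Our proof does not use that assertion.

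## 2. Notation and standard facts

Enlarging $k$, we assume that $f$ splits. Let $\Sigma\subset\mathbb P^1(k)$ consist of $\infty$ and the roots of $f$, so $|\Sigma|=2g+1$. Over $\bar k$, the curve $X_t$ is the double cover of $\mathbb P^1$ branched at $\Sigma\cup\{t\}$. We use this description for any set $\Sigma$ of $2g+1$ rational points, so we are free to change the coordinate on $\mathbb P^1$. Write $W_a$ for the point above a branch point $a$, and put
$$E=\{t\in\mathbb P^1(k)\setminus\Sigma:\ A_t\text{ is not geometrically simple}\}.$$

We use the following standard facts.

**(A) Poincaré reducibility** [Mu1, §§19–20]. For $t\in E$ there are nonzero abelian subvarieties $B,C\subset A_t$ over $\bar k$ such that $B\times C\to A_t$ is an isogeny and $B[2]$ is orthogonal to $C[2]$ under the Weil pairing. (Take $C$ to be the complement of $B$ for the principal polarization.) We fix such a pair for each $t\in E$.

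**(B) Two-torsion** [Mu2, Ch. IIIa; KM, §2.1]. The classes $e_a=[W_t-W_a]$, for $a\in\Sigma$, lie in $A_t[2]$. Any $2g$ of them are linearly independent over $\mathbb F_2$. For $a\neq b$, the Weil pairing of $e_a$ and $e_b$ is $-1$.

**(C) Reduction** [BLR, §§7.3, 7.4, 9.2, 9.7]. Suppose a smooth curve has a proper flat model over a discrete valuation ring whose special fibre is geometrically integral, with one node and no other singularity. Then its Jacobian has semistable reduction of toric rank one. Isogeny factors of a semistable abelian variety are semistable. Toric rank is invariant under isogeny and additive in products. Toric rank zero means good reduction, and then reduction is injective on torsion of order prime to the residue characteristic.

**(D) Units.** If $R$ is a domain finitely generated over $\mathbb Z$, then $R^\times$ is finitely generated [La2, Ch. 2, §7]. If $R$ has characteristic zero, then $u+u'=1$ has only finitely many solutions in $R^\times$ (Siegel, Mahler, Lang [La1]).

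## 3. A criterion for simplicity

Call a discrete valuation $v$ of $k$ *good* if its residue characteristic is not 2 and the points of $\Sigma$ have distinct reductions in $\mathbb P^1$. Say that $t$ *meets* $a\in\Sigma$ if $t\equiv a\pmod v$ for some good $v$. We write $w\mid v$ for an extension $w$ of $v$ to $\bar k$.

**Lemma 3.** *Let $t\in E$ and $a\in\Sigma$. Suppose $t\equiv a\pmod v$ with $v$ good, and let $w\mid v$. Let $D$ be a divisor of degree zero on $X_t$, all of whose points satisfy $x\equiv a\pmod w$. If the order of $[D]$ is a power of $2$, then $[D]\in B\cup C$.*

*Proof.* Let $F$ be a primitive binary form of degree $2g+2$ over the valuation ring of $v$, vanishing on $\Sigma\cup\{t\}$. Use the model $y^2=F$ of $X_t$. Pass to a finite extension over which $B$, $C$ and the points of $D$ are defined, and let $\mathcal O$ be its valuation ring at $w$.

The reduction of $F$ has one double root and $2g$ simple roots. So the special fibre is geometrically integral with a single node, and every point of $D$ reduces to this node. By (C), $A_t$ has toric rank one. Since $A_t$ is isogenous to $A_t/B\times A_t/C$, one of these quotients has good reduction. Say $A_t/B$ extends to an abelian scheme $\mathcal Q$ over $\mathcal O$.

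Consider the map $X_t\to A_t/B$ induced by $P\mapsto[P-W_a]$. After resolving the node and blowing up finitely many closed points, it extends to a morphism from the model to $\mathcal Q$ [Liu, §§9.2, 10.3]. The preimage of the node is a point or a connected union of rational curves. An abelian variety contains no rational curve, so this preimage maps to a single point.

Thus the images of all the points of $D$ have the same reduction in $\mathcal Q$. Since $\deg D=0$, the image of $[D]$ reduces to zero. Its order is a power of 2, so it is zero by (C). Hence $[D]\in B$. ∎

**Proposition 4.** *Every $t\in E$ fails to meet at least three points of $\Sigma$.*

*Proof.* Suppose $t$ meets $2g-1$ points $a$ of $\Sigma$. By Lemma 3, each of the corresponding classes $e_a$ lies in $B\cup C$.

If one of these classes lies outside $B$, then it lies in $C$. Each of the others pairs nontrivially with it, so also lies outside $B$, and hence in $C$. Therefore the $2g-1$ classes lie all in $B[2]$ or all in $C[2]$. But they are linearly independent, and both spaces have dimension at most $2g-2$. ∎

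## 4. The unit equation, and characteristic zero

Choose a normal domain $R$, finitely generated over $\mathbb Z$ and with fraction field $k$, that contains $1/2$, the roots $a_i$ of $f$, and all $1/(a_i-a_j)$. Every height one prime of $R$ defines a good valuation. Put
$$\Lambda=\{u\in R^\times:\ 1-u\in R^\times\}.$$
For each three-element subset $T\subset\Sigma$, choose a Möbius transformation $\gamma_T$ carrying $T$ to $\{0,1,\infty\}$. It lies in $\mathrm{PGL}_2(R)$, because the $a_i-a_j$ are units.

Suppose $t$ meets no point of $T$. Then $\gamma_T(t)$ and $1-\gamma_T(t)$ have valuation zero at every height one prime of $R$. As $R$ is normal, both are units. So Proposition 4 gives, in every characteristic,
$$E\subset\bigcup_T\gamma_T^{-1}(\Lambda).\tag{1}$$

In characteristic zero $\Lambda$ is finite by (D). **This proves Theorem 1 in characteristic zero.** ∎

*Proof of Theorem 2.* Take $R$ to be the ring of $S$-integers. Beukers and Schlickewei [BS] show that $u+u'=1$ has at most $2^{8r+8}$ solutions in a subgroup of $(\mathbb C^\times)^2$ of rank $r$. Here $r=2(|S|-1)$, so $|\Lambda|\le2^{16|S|}$. The heights of the elements of $\Lambda$ are effectively bounded in terms of $k$ and $S$ [Gy]. Now apply (1). ∎

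## 5. Characteristic $p$

Now $\Lambda$ may be infinite, since it is stable under $u\mapsto u^p$. We show that an infinite subset of $E$ must accumulate at every point of $\Sigma$, whereas high $p$-th powers cannot accumulate at a nonconstant point.

We may assume $k$ is infinite. Write it as the function field of a normal projective variety over its finite field of constants $\mathbb F$. A *place* is the valuation of a prime divisor on this variety. All but finitely many places are good, and every element of $k\setminus\mathbb F$ has a zero and a pole.

We need one finiteness property.

**(N)** *Fix $d$ and integers $c_v\ge0$, almost all zero. Only finitely many $\zeta\in\bar k$ of degree at most $d$ over $k$ satisfy $w(\zeta)\ge-c_v$ for all places $v$ and all $w\mid v$.*

Indeed, the coefficients of the minimal polynomial of $\zeta$ have valuation at least $-dc_v$ at each $v$. They therefore lie in a fixed Riemann–Roch space, which is a finite set.

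### 5.1. Points of order four

Suppose $\Sigma=\{a_1,\dots,a_{2g},\infty\}$, and write $f=\prod(x-a_i)$.

**Lemma 5.** *For each $t\in E$ one can choose square roots $r_i=\sqrt{t-a_i}\in\bar k$ with the following property. For every good $v$ and every $w\mid v$, there is an $i\in\{1,\dots,2g\}$ with $w(r_1+r_i)\ge0$.*

*Proof.* We first attach a half of $e_\infty$ to each of the $4^g$ choices $r=(r_i)$. This is a case of Zarhin's halving formulas [Za], and we include the verification. Define polynomials $U,V$ by
$$\prod_{i=1}^{2g}(r_i+s)=U(t-s^2)+sV(t-s^2).\tag{2}$$
Then $U$ has degree $g$ and leading coefficient $(-1)^g$. Multiply (2) by its image under $s\mapsto-s$ and put $x=t-s^2$. This gives $f=U^2+(x-t)V^2$, so on $X_t$ we have
$$\bigl(y-(x-t)V\bigr)\bigl(y+(x-t)V\bigr)=(x-t)U^2.$$

No root of $U$ is a branch point: $U(t)=\prod r_i\ne0$, and a common root of $U$ and $f$ would be a root of $V$, hence a double root of $f$. The two factors on the left are exchanged, up to sign, by the hyperelliptic involution, and they vanish together only where $y=0$. Consequently
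$$\operatorname{div}\bigl(y-(x-t)V\bigr)=W_t+2D_r-(2g+1)W_\infty,\tag{3}$$
where $D_r$ consists of one point above each root of $U$, counted with the multiplicity of that root. Thus $P_r=[D_r-gW_\infty]$ satisfies $2P_r=e_\infty$.

The points $P_r$ are distinct. A regular differential has the form $M(x)\,dx/y$ with $\deg M<g$. If it vanishes on $D_r$, then $U\mid M$, so $M=0$. By Riemann–Roch, $D_r$ is the only effective divisor in its class. Hence $P_r$ determines $D_r$, and so determines $U$ and, by (3), $V$. By (2) it determines the set $\{r_i\}$. Since the $r_i^2$ are distinct, it determines $r$.

The union $B\cup C$ contains at most $4^{\dim B}+4^{\dim C}<4^g$ halves of $e_\infty$. We may therefore choose $r$ with $P_r\notin B\cup C$.

Suppose that $v$ is good, $w\mid v$, and $w(r_1+r_i)<0$ for all $i$. The $a_i$ are $w$-integral. Taking $i=1$ gives $w(r_1)<0$, so $t\equiv\infty$. From $(r_1-r_i)(r_1+r_i)=a_i-a_1$ we get $r_i/r_1\equiv1$ for all $i$.

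If $x\in\bar k$ is $w$-integral, then $(t-x)/r_1^2\equiv1$. So we can write $t-x=s^2$ with $s/r_1\equiv1$, and (2) gives
$$\frac{2U(x)}{r_1^{2g}}=\prod_i\frac{r_i+s}{r_1}+\prod_i\frac{r_i-s}{r_1}\equiv2^{2g}\not\equiv0 .$$
Thus every root of $U$ reduces to $\infty$. Lemma 3, applied to $D_r-gW_\infty$, gives $P_r\in B\cup C$. This is a contradiction. ∎

### 5.2. Runge's method

The next argument is the classical method of Runge [Ru].

**Lemma 6.** *Let $a\in\Sigma$ and $E'\subset E$. Suppose that, for every place $v$, the point $a$ is outside the $v$-adic closure of $E'$. Then $E'$ is finite.*

*Proof.* Move $a$ to $\infty$ and use the notation of §5.1. The hypothesis says that each $v$ is bounded below on $E'$.

Consider the affine curve
$$Y:\quad \rho_1^2+a_1=\rho_2^2+a_2=\dots=\rho_{2g}^2+a_{2g}.$$
It is smooth, because at most one coordinate vanishes at any point. It is irreducible, because the $x-a_i$ are independent modulo squares in $\bar k(x)$. The expansions
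$$\rho_i=\rho_1\bigl(1+(a_1-a_i)\rho_1^{-2}\bigr)^{1/2}\in k((1/\rho_1))$$
define a point at infinity of $Y$ at which every $\rho_1+\rho_i$ has a pole. By Riemann–Roch, there is a nonconstant $z\in k[Y]$ whose only pole is this point.

For each $i$, the function $z$ is regular wherever $\rho_1+\rho_i$ is, so it is integral over $k[\rho_1+\rho_i]$. Fix a monic equation for each $i$. Let $S$ be a finite set of places outside which every place is good and all the elements of $k$ appearing in these equations are integral.

For $t\in E'$, take the point $r\in Y(\bar k)$ given by Lemma 5. Let $w\mid v$.

- If $v\notin S$, then some $r_1+r_i$ is $w$-integral. The $i$-th equation gives $w(z(r))\ge0$.
- If $v\in S$, then $w(2r_1)=\frac12v(t-a_1)$ is bounded below independently of $t$ and $w$. By the equation for $i=1$, so is $w(z(r))$.

Also $z(r)$ has degree at most $4^g$ over $k$. By (N), it takes only finitely many values. Since $z$ has finite fibres and $t=r_1^2+a_1$, the set $E'$ is finite. ∎

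### 5.3. End of the proof

Write $k^q$ for the subfield of $q$-th powers. The following two facts are standard; for the first, compare [Vo].

**Lemma 7.** *Let $q$ be a power of $p$. Then $\Lambda\setminus k^q$ is finite, and $k^q$ is $v$-adically closed in $k$ for every place $v$.*

*Proof.* For $u\in\Lambda$, the differentials $du/u$ and $du/(1-u)$ in $\Omega_{k/\mathbb F_p}$ depend only on the classes of $u$ and $1-u$ in the finite group $R^\times/(R^\times)^p$. If $u\notin k^p$, they are nonzero and their ratio determines $u$. So $\Lambda\setminus k^p$ is finite. If $u\in k$ and $u^p\in\Lambda$, then $u\in\Lambda$ because $R$ is normal. The first claim follows by induction.

Let $\mathcal O_v$ be the valuation ring of $v$, with uniformizer $\pi$, and let $\delta$ be a derivation of $k$. Since $\mathcal O_v$ is a localization of a finitely generated ring, $\delta(\mathcal O_v)\subset\pi^{-c}\mathcal O_v$ for some $c$. Then $\delta(\pi^{pn}\mathcal O_v)\subset\pi^{pn-c}\mathcal O_v$, so $\delta$ is continuous. Hence $k^p$, the common kernel of all derivations, is closed. Frobenius is a homeomorphism from $k$ onto $k^p$, so the second claim also follows by induction. ∎

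*Proof of Theorem 1 in characteristic $p$.* Suppose $E$ is infinite. By (1), after changing the coordinate by some $\gamma_T$, we may assume that $E\cap\Lambda$ is infinite.

If $\Sigma\subset\mathbb P^1(\mathbb F)$, then every place is good, and every $t\in k\setminus\mathbb F$ meets every point of $\Sigma$. Proposition 4 gives $E\subset\mathbb P^1(\mathbb F)$, a contradiction.

Otherwise some $a\in\Sigma$ lies in $k\setminus\mathbb F$. Choose a power $q$ of $p$ larger than the order of one of its zeros, so that $a\notin k^q$. By Lemma 7, the set $E\cap k^q$ is infinite, and $a$ is outside its $v$-adic closure for every $v$. This contradicts Lemma 6. ∎
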